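\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amscd,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}

\title{\textsc{A short computation of the motivic cohomology of the Nisnevich classifying space of even Clifford groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Tanania's presentation of the mod 2 motivic cohomology ring of the Nisnevich classifying space of the split even Clifford group $\Gamma^+_n$. The proof is an induction on $n$ by the five lemma, and it uses neither spin groups nor the corresponding theorem in topology. It identifies the extra generator with a Chern class, and it extends to all fields of characteristic different from $2$.
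\end{abstract}

\section{Introduction}

Smirnov and Vishik \cite{SV} proved that the mod 2 motivic cohomology of the Nisnevich classifying space $BO_n$ is a polynomial ring over the cohomology $H$ of the ground field. Its generators $u_1,\dots,u_n$, the subtle Stiefel-Whitney classes, give invariants of quadratic forms. For forms with trivial discriminant and Clifford invariant, the relevant groups are $Spin_n$ and the even Clifford group $\Gamma^+_n$. Tanania treated the first in \cite{T2} and the second in \cite{T}, obtaining motivic analogues of theorems of Quillen \cite{Q} and of Harada and Kono \cite{HK}.

This paper gives a new proof of the result for $\Gamma^+_n$, which is \cite[Theorem 1.1]{T}. Define $\theta_1=Sq^1u_2$ and $\theta_{j+1}=Sq^{2^j}\theta_j$ in $H(BSO_n)$, and put $I^{\circ}_j=(\theta_1,\dots,\theta_{j-1})$ and $l(n)=[\frac{n+1}{2}]$.

\begin{thm}\label{intro}
Let $k$ be a field with $\mathrm{char}\,k\neq 2$ and $\sqrt{-1}\in k$, and let $n\geq 2$. Let $e_{2^{l(n)}}$, of bidegree $(2^{l(n)-1})[2^{l(n)}]$, be the top Chern class of the spin representation of $\Gamma^+_n$ if $n$ is odd, and of a half-spin representation if $n$ is even. Then the natural map
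$$H(BSO_n)/I^{\circ}_{l(n)}\otimes_H H[e_{2^{l(n)}}]\longrightarrow H(B\Gamma^+_n)$$
is an isomorphism of $H$-algebras.
\end{thm}

The proof in \cite{T}, which is the only one we know of, passes from $Spin_n$ to $\Gamma^+_n$. It relies on the computation of $H(BSpin_n)$ in \cite{T2}, and hence on Quillen's theorem. It also uses the theorem of Harada and Kono, the motivic Serre spectral sequence of \cite{T3} and the solution of the Grothendieck-Serre conjecture. None of these is needed here.

We pass instead from $\Gamma^+_{n-1}$ to $\Gamma^+_n$, using the Gysin sequence with Euler class $u_n$. For even $n$ the restriction map is onto and the inductive step is immediate. For $n=2m+1$ the new relation factors as $\theta_m=u_n\omega$ modulo the earlier ones, and we must show that $\omega$ is the Gysin boundary of the previous Chern class. The five lemma first proves the theorem in weights less than that of $\theta_m$. In particular $\omega$ is non-zero in $H(B\Gamma^+_n)$, and this forces it to be the required boundary. The five lemma then applies in all weights. The one algebraic input is the regularity of $\theta_1,\dots,\theta_m$ for $n=2m+1$, which we read off from leading monomials. The same proof works without $\sqrt{-1}$ (Corollary \ref{anyfield}); an extension of this kind was expected in \cite[Section 1]{T}.

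Several ideas come from earlier work. Induction along the Gysin sequences of affine quadrics is the method of \cite{SV} for $O_n$. It is used for $Spin_n$ in \cite{T2}, together with a grid of exact sequences comparing $BSpin_n$ with $BSO_n$. A relation of the form ``Euler class times a boundary'' also appears in \cite[Section 4]{T}. Taking the extra generator from the spin representation, and testing it on the centre, goes back to \cite{Q} and \cite{HK}. The reduction of regularity to the forms $\sum_i x_iy_i^{2^j}$ follows \cite[Section 7]{T2} and \cite[Section 3]{T}, which adapt \cite{Q}, and the criterion by coprime leading monomials is standard in the theory of Gr\"obner bases. What we add is the argument that closes the induction with a single Gysin sequence, and the choice of leading monomials.\\

\textbf{Outline.} Section 2 lists the results we quote and constructs the Gysin sequence. Section 3 proves the regularity statement. Section 4 contains the induction and the extension to fields without $\sqrt{-1}$.

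\section{Notations and preliminaries}

The following notations are in force throughout.

\begin{center}
\begin{tabular}{c|l}
$k$ & field of characteristic $\neq 2$, containing $\sqrt{-1}$ except in Corollary \ref{anyfield}\\
$H(-)$ & motivic cohomology with coefficients in $\Z/2$\\
$H$ & the ring $H(\mathrm{Spec}\,k)$\\
$(q)[p]$ & bidegree of $H^{p,q}(-)$; we call $q$ the weight\\
$BG$ & Nisnevich classifying space, i.e. the nerve of $G$, with $(BG)_s=G^s$\\
$q_n$ & the split form $\langle 1,-1,1,\dots\rangle$, with orthogonal basis $v_1,\dots,v_n$\\
$O_n$, $SO_n$, $\Gamma^+_n$ & orthogonal, special orthogonal and even Clifford groups of $q_n$\\
$Q_n$ & the affine quadric $\{w: q_n(w)=q_n(v_n)\}$
\end{tabular}
\end{center}

The rings $H(-)$ are commutative and vanish in negative weights. In weight $0$ they give the cohomology of the simplicial set of connected components, so $H^{0,0}(BG)=\Z/2$. Moreover, $H^{p,q}=0$ for $p>q$.

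We need the following facts on Steenrod squares \cite[Sections 8 and 9]{V}. The operation $Sq^i$ has bidegree $([\frac i2])[i]$, so $\theta_j$ has bidegree $(2^{j-1})[2^j+1]$. The operation $Sq^1$ is a derivation, $Sq^{2i}a=a^2$ for $a$ of bidegree $(i)[2i]$, and
\begin{equation}\label{cartan}
Sq^{2i}(ab)=\sum_{s=0}^{i}Sq^{2s}a\,Sq^{2i-2s}b+\tau\sum_{s=0}^{i-1}Sq^{2s+1}a\,Sq^{2i-2s-1}b,
\end{equation}
where $\tau$ generates $H^{0,1}$.

\begin{thm}\label{bso}
There are classes $u_i$ of bidegree $([\frac i2])[i]$ such that
$$H(BO_n)=H[u_1,\dots,u_n],\qquad H(BSO_n)=H[u_2,\dots,u_n].$$
Restriction along the standard inclusions among these groups sends $u_i$ to $u_i$ if the target has a generator of that name, and to $0$ otherwise. In $H(BO_2)$ one has $Sq^1u_2=u_1u_2$.
\end{thm}
\begin{proof}
This is \cite[Theorem 3.1.1 and Proposition 3.1.12]{SV}, with \cite[Proposition 5.6]{T2} for $SO_n$.
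\end{proof}

The space $BGL_N$ is $\mathbb{A}^1$-equivalent to the infinite Grassmannian \cite[Section 4, Proposition 3.7]{MV}. Hence $H(BGL_N)=H[c_1,\dots,c_N]$, with $c_i$ of bidegree $(i)[2i]$. We write $H(B\Gm)=H[t]$. The class $c_N$ restricts to $t^N$ on the scalar matrices.

The group $\Gamma^+_n$ is a closed subgroup of the units of the even Clifford algebra $C_0(q_n)$, and there is an exact sequence
\begin{equation}\label{ses}
1\rightarrow\Gm\rightarrow\Gamma^+_n\rightarrow SO_n\rightarrow 1
\end{equation}
in which $\Gm$ consists of the scalars \cite[Section 23.A]{KMRT}. A product of two vectors on which $q_n$ is invertible lies in $\Gamma^+_n$ and maps to the product of the two reflections. The algebra $C_0(q_n)$ is a matrix algebra of size $2^{l(n)-1}$ for odd $n$, and a product of two such algebras for even $n$ \cite[Chapter V, Section 2]{L}. Projecting to a simple factor gives the spin or a half-spin representation $\Delta_n:\Gamma^+_n\rightarrow GL_{2^{l(n)-1}}$. Comparing dimensions shows that $\Gamma^+_1=\Gm$ and $\Gamma^+_3=GL_2$.

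\begin{dfn}
The class $e_{2^{l(n)}}\in H(B\Gamma^+_n)$ is the top Chern class of $\Delta_n$.
\end{dfn}

Apart from its bidegree, we will use only one property of this class: it restricts to $t^{2^{l(n)-1}}$ on the scalars.

The next result is the Gysin sequence of \cite[Section 3.1]{SV} and \cite[Proposition 4.2]{T2}. We include a proof, which does not involve $\sqrt{-1}$.

\begin{prop}\label{gysin}
Let $n\geq2$ and $m=[\frac n2]$. Let $G\rightarrow O_n$ be a homomorphism of smooth linear algebraic groups. Suppose that $G(R)$ acts transitively on $Q_n(R)$ for every local $k$-algebra $R$, and that the stabilizer $G'$ of $v_n$ is smooth. Then there are a class $\chi\in H^{n,m}(BG)$ and an exact sequence of $H(BG)$-modules
$$\cdots\rightarrow H^{p-1,q}(BG')\xrightarrow{\partial}H^{p-n,q-m}(BG)\xrightarrow{\cdot\chi}H^{p,q}(BG)\xrightarrow{r}H^{p,q}(BG')\rightarrow\cdots,$$
where $r$ is the restriction. Both are natural in $G$ and under extension of $k$.
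\end{prop}
\begin{proof}
Let $Y=BG$, and let $X\rightarrow Y$ be the nerve of the action groupoid of $G$ on $Q_n$, so that $X_s=Y_s\times Q_n$. By transitivity, $BG'(R)\rightarrow X(R)$ is the nerve of an equivalence of groupoids for every local $R$. Therefore $H(X)=H(BG')$.

The quadric $Q_n$ is a motivic sphere of bidegree $(m)[n-1]$ by \cite[Theorem 2]{ADF}. So the relative cohomology $H(Y_s,X_s)$ is a free $H(Y_s)$-module on one generator $\alpha_s$ of bidegree $(m)[n]$. This generator is unique, because $1$ is the only unit of $H^{0,0}(Y_s)$. The simplicial structure maps of $X\rightarrow Y$ form cartesian squares, so they preserve the classes $\alpha_s$. In weight $m$, the skeletal spectral sequence
$$E_1^{s,p}=H^{p,m}(Y_s,X_s)\Longrightarrow H^{s+p,m}(Y,X)$$
is concentrated in the row $p=n$. Thus there is a unique $\alpha\in H^{n,m}(Y,X)$ restricting to $\alpha_0$, and it restricts to every $\alpha_s$. Multiplication by $\alpha$ is an isomorphism $H(Y)\rightarrow H(Y,X)$, since it is one on each simplicial component. Now take the long exact sequence of the pair, and let $\chi$ be the image of $\alpha$ in $H(Y)$. Naturality follows from the uniqueness of $\alpha$.
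\end{proof}

\begin{lem}\label{trans}
For $n\geq 2$, Proposition \ref{gysin} applies to $O_{n-1}\subset O_n$, to $SO_{n-1}\subset SO_n$ and to $\Gamma^+_{n-1}\subset\Gamma^+_n$. In each case $\chi=u_n$.
\end{lem}
\begin{proof}
These subgroups are the stabilizers of $v=v_n$, by (\ref{ses}) in the last case. Transitivity comes from Witt's reflection argument. Let $R$ be local and $w\in Q_n(R)$. Since $q_n(v-w)+q_n(v+w)=\pm4$, one of the two summands is a unit. Accordingly, $(v-w)v_1$ or $(v+w)v$ is an element of $\Gamma^+_n(R)$ that carries $v$ to $w$. So all three groups act transitively.

For $O_n$, the classes $\chi$ and $u_n$ have the same bidegree and both generate $\ker r$, so they are equal. The other two cases follow by naturality.
\end{proof}

\section{A regular sequence in $H(BSO_{2m+1})$}

In this section $n=2m+1\geq 3$. Let $x_i,y_i\in H(B(O_2^m))$ be the pullbacks of $u_1,u_2$ from the $i$th factor. Then
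$$H(B(O_2^m))=H[x,y]:=H[x_1,y_1,\dots,x_m,y_m].$$
Indeed, $B(O_1^m)$ is the classifying simplicial set of $(\Z/2)^m$, so its cohomology is $H[x_1,\dots,x_m]$. Enlarge the factors from $O_1$ to $O_2$ one at a time. At each step the determinant gives a ring section of $r$, so the Gysin sequence shows that one polynomial variable $y_i$ is adjoined. Note that $u_1\in H(BO_2)$ is pulled back along the determinant, being the only non-zero class of its bidegree.

The embedding $(g_1,\dots,g_m)\mapsto\mathrm{diag}(g_1,\dots,g_m,\prod_i\det g_i)$ of $O_2^m$ in $SO_n$ induces a homomorphism of $H$-algebras $\beta:H(BSO_n)\rightarrow H[x,y]$. Let $J\subset H[x,y]$ be the ideal generated by the elements of $H$ of positive weight.

\begin{lem}\label{formula}
For all $j\geq1$, we have $\beta(\theta_j)\equiv\sum_{i=1}^m x_iy_i^{2^{j-1}}$ modulo $J$.
\end{lem}
\begin{proof}
For reasons of bidegree, $\beta(u_2)=\sum_i\lambda_iy_i+z$, where $\lambda_i\in\Z/2$ and $z\in J$ is a polynomial in $x_1,\dots,x_m$ without constant term. Its restriction to the subgroup $SO_2$ of the $i$th factor is $\lambda_iu_2$. This subgroup is conjugate under $SO_n(k)$ to the standard $SO_2$, so $\lambda_i=1$. Thus $\beta(u_2)\equiv\sum_iy_i$.

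The ideal $J$ is stable under the derivation $Sq^1$ and, by (\ref{cartan}), under the even squares. Since $Sq^1y_i=x_iy_i$, the case $j=1$ follows. For $s>0$, the class $Sq^{2s}x_i$ has positive weight and comes from $H(BO_1)=H[x_i]$, so it lies in $J$. As $\tau\in J$, formula (\ref{cartan}) gives
$$Sq^{2^j}\big(x_iy_i^{2^{j-1}}\big)\equiv x_i\,Sq^{2^j}\big(y_i^{2^{j-1}}\big)=x_iy_i^{2^j},$$
and we conclude by induction on $j$.
\end{proof}

\begin{prop}\label{reg}
The sequence $\theta_1,\dots,\theta_m$ is regular in $H(BSO_{2m+1})$.
\end{prop}
\begin{proof}
We first treat the images $f_j=\beta(\theta_j)$. Give each monomial in $x,y$ a non-negative size, additive under products, by setting
$$|x_i|=4^m-4^i,\qquad |y_i|=L+2^{i+2},$$
where $L$ is a large integer. Then
$$\big|x_iy_i^{2^{j-1}}\big|=4^m+2^{j-1}L+4^j-(2^i-2^j)^2,$$
which for fixed $j\leq m$ is largest exactly when $i=j$. By Lemma \ref{formula}, the remaining terms of $f_j$ have coefficients of positive weight, and hence degree less than $2^{j-1}$ in $y$. So, for large $L$, each $f_j$ is the sum of $z_j=x_jy_j^{2^{j-1}}$ and an $H$-linear combination of monomials of smaller size.

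The $z_j$ involve disjoint sets of variables. Hence every monomial is uniquely of the form $\mu z_1^{a_1}\cdots z_m^{a_m}$, where $\mu$ is a monomial divisible by no $z_j$. By triangularity, the elements $\mu f_1^{a_1}\cdots f_m^{a_m}$ also form an $H$-basis of $H[x,y]$. Thus $H[f_1,\dots,f_m]$ is a polynomial ring over which $H[x,y]$ is free, and $f_1,\dots,f_m$ is regular in $H[x,y]$.

We now descend to $H(BSO_n)$ (compare \cite[Lemma 7.4]{T2}). In $H[u_2,\dots,u_n,x,y]$ the sequence
$$u_2-\beta(u_2),\ \dots,\ u_n-\beta(u_n),\ \theta_1,\ \dots,\ \theta_m$$
is regular, because its first $n-1$ terms eliminate the $u_i$ and turn $\theta_j$ into $f_j$. Its terms are homogeneous of positive weight, so they may be permuted.\footnote{No noetherian hypothesis is needed. It is enough to swap a regular pair $a,b$. If $bz=0$ with $z$ homogeneous, then $z=az'$ and $bz'=0$, so $z=0$ by induction on the weight. If $az=bw$, then $w=aw'$, so $z=bw'$.} Therefore $\theta_1,\dots,\theta_m$ is regular in $H(BSO_n)[x,y]$, and so in $H(BSO_n)$.
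\end{proof}

\section{The motivic cohomology ring of $B\Gamma^+_n$}

We begin by checking that the map in Theorem \ref{intro} is defined. For $n\leq2$ there is nothing to check, since $I^{\circ}_1=0$.

\begin{lem}\label{vanish}
For $n\geq3$ and $j\geq1$, the class $\theta_j$ maps to zero in $H(B\Gamma^+_n)$.
\end{lem}
\begin{proof}
For $n\geq4$ the class $u_n$ has weight at least $2$, so the Gysin sequence shows that restriction to $B\Gamma^+_{n-1}$ is injective in weight $1$. Hence $H^{3,1}(B\Gamma^+_n)$ embeds in $H^{3,1}(B\Gamma^+_3)=H^{3,1}(BGL_2)=0$. Thus $\theta_1$ maps to zero, and so do its iterated Steenrod squares.
\end{proof}

We can now prove Theorem \ref{intro}, including the case $n=1$ to start the induction.

\begin{thm}\label{main}
For every $n\geq1$, the homomorphism
$$\big(H(BSO_n)/I^{\circ}_{l(n)}\big)[E]\longrightarrow H(B\Gamma^+_n)$$
that sends the variable $E$ to $e_{2^{l(n)}}$ is an isomorphism.
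\end{thm}
\begin{proof}
For $n=1$ this says that $H(B\Gm)=H[t]$. Let $n\geq2$ and assume the theorem for $n-1$. Put
$$m=[\tfrac n2]=l(n-1),\qquad N=2^{m-1},\qquad u=u_n,\qquad M=H(B\Gamma^+_n),\qquad M'=H(B\Gamma^+_{n-1}).$$
Let $e\in M$ and $e'\in M'$ be the top Chern classes of $\Delta_n$ and $\Delta_{n-1}$. Their bidegrees are $(dN)[2dN]$ and $(N)[2N]$, where $d=1$ for even $n$ and $d=2$ for odd $n$. Set
$$P=\big(H(BSO_n)/I^{\circ}_m\big)[E],\qquad C=H(BSO_{n-1})/I^{\circ}_m,\qquad \overline P=P/(u)=C[E],$$
where $E$ has the bidegree of $e$. By Lemma \ref{vanish} there is a homomorphism $\varphi:P\rightarrow M$ with $\varphi(E)=e$. It makes the Gysin sequence of $\Gamma^+_{n-1}\subset\Gamma^+_n$ a sequence of $P$-modules.

\smallskip
\emph{The module $M'$.} By induction, $M'$ is the polynomial ring $C[e']$. So $r(e)=\sum_{i=0}^d a_i(e')^{d-i}$, with $a_i\in C$ of bidegree $(iN)[2iN]$. Restrict this equation to the scalars $\Gm$. They map trivially to $SO_{n-1}$, so for $i>0$ the class $a_i$ restricts to an element of $H^{2iN,iN}=0$. We obtain $t^{dN}=a_0t^{dN}$ with $a_0\in\Z/2$, so $r(e)$ is monic of degree $d$ in $e'$. Consequently, $r\varphi$ embeds $\overline P$ in $M'$, and $M'$ is a free $\overline P$-module with basis $1$ for even $n$ and with basis $1,e'$ for odd $n$.

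\smallskip
\emph{The case $n=2m$.} Here $l(n)=m$, so we must show that $\varphi$ is bijective. As $r$ is onto, we have a commutative diagram with exact rows
$$
\begin{CD}
 @. P @>{u}>> P @>>> \overline P @>>> 0\\
@. @V{\varphi}VV @V{\varphi}VV @VV{\cong}V @.\\
0 @>>> M @>{u}>> M @>{r}>> M' @>>> 0.
\end{CD}
$$
Since $u$ has positive weight, the snake lemma and induction on the weight show that $\varphi$ is bijective.

\smallskip
\emph{The case $n=2m+1$.} Here $l(n)=m+1$. By Lemma \ref{vanish}, $\varphi$ factors through $S=P/(\theta_m)$, and we must show that $\varphi:S\rightarrow M$ is bijective.

The class $\theta_m$ vanishes in $M'$, hence in $\overline P$. So $\theta_m=u\omega$ for some $\omega\in P$ of bidegree $(N-m)[2N+1-n]$. Define
$$\delta:M'=\overline P\oplus\overline Pe'\longrightarrow S,\qquad \delta(a+be')=b\omega.$$
By Proposition \ref{reg}, $u\omega$ is not a zero divisor in $P$, so neither factor is. Cancelling $u$ shows that the annihilator of $u$ in $S=P/(u\omega)$ is $\omega S=\mathrm{im}\,\delta$. Cancelling $\omega$ shows that $\ker\delta$ is the first summand $\overline P$. In particular, $\omega=\delta(e')$ is non-zero in $S$. Both rows of the following diagram are therefore exact:
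$$
\begin{CD}
(M')^{p-1,q} @>{\delta}>> S^{p-n,q-m} @>{u}>> S^{p,q} @>{r\varphi}>> (M')^{p,q} @>{\delta}>> S^{p+1-n,q-m}\\
@| @V{\varphi}VV @V{\varphi}VV @| @V{\varphi}VV\\
(M')^{p-1,q} @>{\partial}>> M^{p-n,q-m} @>{u}>> M^{p,q} @>{r}>> (M')^{p,q} @>{\partial}>> M^{p+1-n,q-m}.
\end{CD}
$$
The two inner squares commute. Since $\partial$ is $P$-linear and $\partial(1)=0$, we have $\partial(a+be')=b\,\partial(e')$. So the two outer squares commute for $q<N$, where $b$ is necessarily zero, and they commute for all $q$ provided that
\begin{equation}\label{key}
\partial(e')=\varphi(\omega).
\end{equation}

The five lemma and induction on $q$ now show that $\varphi$ is bijective in weights $q<N$. As $\omega$ has weight $N-m<N$, it follows that $\varphi(\omega)\neq0$. But $u\varphi(\omega)=0$, so by exactness
$$\varphi(\omega)=\partial(a+be')=b\,\partial(e')$$
for some $a+be'$ of bidegree $(N)[2N]$. This is the bidegree of $e'$, so $b\in\Z/2$, and then $b=1$. This proves (\ref{key}). The diagram thus commutes for all $q$, and the same induction shows that $\varphi$ is bijective in all weights.
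\end{proof}

Finally, we remove the hypothesis on $\sqrt{-1}$.

\begin{cor}\label{anyfield}
Theorems \ref{bso} and \ref{intro} hold over every field $k$ of characteristic different from $2$, with the classes $\theta_j$ defined by the same Steenrod operations.
\end{cor}
\begin{proof}
The hypothesis was used only through Theorem \ref{bso}, so it is enough to extend that theorem. It holds over $K=k(\sqrt{-1})$.

Let $G_n$ be $O_n$ or $SO_n$. We construct the $u_i$ over $k$ by induction on $n$, starting from $H(BO_1)=H[u_1]$ and $H(BSO_1)=H$. The transitivity in Lemma \ref{trans} holds over $k$, so there is a Gysin sequence for $G_{n-1}\subset G_n$. For $i<n$, the class $\partial(u_i)$ has degree and weight at most $0$. It therefore lies in a zero group or in $H^{0,0}(BG_n)=\Z/2$. In either case its vanishing can be checked over $K$, where $r$ is onto and $\partial=0$. So $u_i$ lifts to $H(BG_n)$, and the lift is unique for reasons of bidegree. Put $u_n=\chi$. Then $r$ is onto, and the argument for even $n$ in Theorem \ref{main} shows that the $u_i$ are polynomial generators. They are compatible with restriction and with field extension, by the naturality of $\chi$ and the uniqueness of the lifts.

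The class $Sq^1u_2\in H(BO_2)$ vanishes on $BO_1$, so it is a multiple of $u_2$. By bidegree it is $0$ or $u_1u_2$, and extension to $K$ shows that it is $u_1u_2$.
\end{proof}

\end{document}
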